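\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tG}{\widetilde{\mathbb G}}
\newcommand{\PG}{P\mathbb G}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Gr}{\operatorname{Gr}}
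\newcommand{\vol}{\operatorname{vol}}

\title{On the free entropy dimension of universal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the standard generators of the free unitary quantum group $U_n^+$ have free entropy dimension two for every $n\geq 2$, and we determine their packing entropy up to a bounded error. More generally, the free complexification of a compact matrix quantum group of Kac type exceeds its projective version by exactly one unit of free entropy dimension, and by exactly one free copy of $L\ZZ$.
\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu's free entropy dimension $\delta_0$ measures the size of the set of matrix models of a tuple of operators \cite{V2,V3}. Together with its non-microstates version $\delta^*$ \cite{V5}, it is controlled from above by $\ell^2$-homology. Building on \cite{CS,BCG}, Brannan, Collins and Vergnioux \cite{BCV} showed that the standard generators $x$ of a compact matrix quantum group $\GG$ of Kac type satisfy
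\begin{equation}\label{eq:BCV}
\delta_0(x)\leq \delta^*(x)\leq 1-\beta_0^{(2)}(\hat\GG)+\beta_1^{(2)}(\hat\GG).
\end{equation}
For the free orthogonal quantum groups $O_n^+$ with $n\geq4$ they found that all three numbers equal one, and Brannan and Vergnioux \cite{BV} later proved strong $1$-boundedness for $n\geq 3$. For the free unitary quantum groups $U_n^+$, Kyed and Raum \cite{KR} computed $\beta_1^{(2)}(\hat U_n^+)=1$, which places $\delta_0$ between $1$ and $2$. Brannan, Elzinga, Harris and Yamashita \cite{BEHY} proved that $L^\infty(U_n^+)$ is not strongly $1$-bounded. They singled out $2$ as the likely value of $\delta_0$, but left this open. We settle the problem, and in fact obtain the growth rate of the packing entropy $\PP_\epsilon$ (see Section \ref{sec:microstates}) up to a bounded error.

\begin{theoremletter}\label{thm-A}
For every $n\geq 2$, the standard generators $u=(u_{ij})$ of $U_n^+$ satisfy $\delta_0(u)=\delta^*(u)=2$. Moreover,
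\[
\PP_\epsilon(u)=2\log(1/\epsilon)+O(1)\qquad\text{as }\epsilon\to0 .
\]
\end{theoremletter}

Thus \eqref{eq:BCV} is an equality for $U_n^+$. For finitely presented sofic groups it was recently shown that the first $\ell^2$-Betti number detects strong $1$-boundedness \cite{Wstar}, and Theorem \ref{thm-A} gives an exact quantitative relation of this kind for a family of genuine quantum groups. We stress that $\delta_0$ is an invariant of the $*$-algebra $\Pol(U_n^+)$ only. Since the free group factors are all isomorphic \cite{OAI}, and the same holds for the semicircular $C^*$-algebras \cite{Sh26}, it cannot be read off from a completion. In particular, Banica's isomorphism $L^\infty(U_2^+)\cong L\FF_2$ \cite{Ba97} does not by itself yield Theorem \ref{thm-A} for $n=2$.

Our starting point is the idea behind \cite{KR}. There the generators of $U_n^+$ are written as $u_{ij}=zv_{ij}$, with $v$ the fundamental corepresentation of $O_n^+$ and $z$ a free unitary, and cocycles are restricted to the subalgebra generated by the products $u_{ij}^*u_{kl}=v_{ij}v_{kl}$. This subalgebra carries no $\ell^2$-cohomology, and a cocycle vanishing on it has a single free parameter. We apply the same restriction to matrix models instead of cocycles. It then becomes a principal bundle whose fibre is a unitary group, and this fibre accounts for the second unit of dimension. The argument works for the free complexification $\tG$ and the projective version $\PG$ of any $\GG$ of Kac type.

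\begin{theoremletter}\label{thm-B}
Let $\GG$ be a compact matrix quantum group of Kac type.
\begin{enumerate}
\item There is a Haar unitary $t\in L^\infty(\tG)$ such that $L^\infty(\tG)=L^\infty(\PG)\ast W^*(t)$.
\item One has $\delta_0(\tG)=\delta_0(\PG)+1$.
\item If \eqref{eq:BCV} is an equality for $\PG$, then it is an equality for $\tG$.
\end{enumerate}
\end{theoremletter}

Part (1) is modelled on Banica's treatment of $U_2^+$, where a free unitary is split off from the generators. Part (2) does not follow from (1) and the additivity of $\delta_0$ under free products, because $t$ need not belong to $\Pol(\tG)$. A different method for bounding $\delta_0$ from below by means of derivations is due to Shlyakhtenko \cite{Sh09}, but we do not use it. Combining (1) with \cite{OAI,Sh26} gives the following.

\begin{corletter}\label{cor-C}
Suppose that $L^\infty(\PG)$ is diffuse, as is the case when $\tG=U_n^+$ with $n\geq2$. Then $L^\infty(\tG)\cong L^\infty(\tG)\ast L\FF_\infty$. Furthermore, $L^\infty(\tG)$ is a free group factor if and only if $L^\infty(\PG)\ast Q\cong L\FF_2$ for some tracial von Neumann algebra $Q$.
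\end{corletter}

We do not decide whether $L^\infty(U_n^+)$ is a free group factor for $n\geq3$. Corollary \ref{cor-C} only reduces this question to one about the quantum automorphism group of $\MM_n(\CC)$.

Section \ref{sec:prelim} collects notation and the results we quote, and Section \ref{sec:new} contains the proofs. Two known estimates on the unitary group are proved in an appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free complexifications and projective versions}\label{sec:complexification}
Throughout, $\GG$ is a compact matrix quantum group of Kac type with fundamental unitary corepresentation $v\in\MM_n(\Pol(\GG))$. Its Haar state is a trace, and $L^\infty(\GG)$ is the von Neumann algebra generated by $\Pol(\GG)$ in the associated GNS representation.

Let $z$ be the standard generator of $\Pol(S^1)$ and put $\Pol(\HH)=\Pol(S^1)\ast\Pol(\GG)$. The Haar state of $\HH$ is the free product state \cite{Wang}, so $z$ is a Haar unitary which is free from $L^\infty(\GG)$. The \emph{free complexification} $\tG$ and the \emph{projective version} $\PG$ \cite{Ba97,Ba08} are given by the Hopf $*$-subalgebras of $\Pol(\HH)$ generated, respectively, by the elements
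\[
u_{ij}:=zv_{ij}\qquad\text{and}\qquad u_{ij}^*u_{kl}=v_{ij}^*v_{kl}.
\]
So $\Pol(\PG)$ lies in both $\Pol(\GG)$ and $\Pol(\tG)$. Inclusions of Hopf $*$-algebras preserve Haar states, and we regard all the associated von Neumann algebras as subalgebras of $L^\infty(\HH)$.

For $\GG=O_n^+$ one has $\tG=U_n^+$ \cite{Ba97}, while $\PG$ is the quantum automorphism group $\AA_n$ of $\MM_n(\CC)$ \cite{Ba99}. In this case the character $\sum_iv_{ii}$ is a standard semicircular element \cite{Ba96}. Its square lies in $\Pol(\AA_n)$, so $L^\infty(\AA_n)$ is diffuse.

Put $m=n^2$ and arrange the generators of $\tG$ in a single row:
\[
\eta:=n^{-1/2}(u_{ij})_{(i,j)}\in\MM_{1,m}(\Pol(\tG)),\qquad p:=\eta^*\eta\in\MM_m(\Pol(\PG)).
\]
Unitarity of $u$ gives
\begin{equation}\label{eq:row}
\eta\eta^*=1\qquad\text{and}\qquad\sum_{\alpha=1}^mp_{\alpha\alpha}=1 .
\end{equation}
Hence $p$ is a projection. The entries of $\eta$ generate $\Pol(\tG)$, and those of $p$ generate $\Pol(\PG)$.

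\subsection{Microstates and packing entropy}\label{sec:microstates}
For a matrix $X$ made of $k\times k$ blocks we write $\|X\|_2^2=k^{-1}\Tr(X^*X)$, and $\tr$ is the normalized trace on $\MM_k(\CC)$. A set is \emph{$\epsilon$-separated} if its points are at mutual $\|\cdot\|_2$-distance at least $\epsilon$. We let $P_\epsilon(S)$ be the largest size of an $\epsilon$-separated subset of $S$.

Let $x$ be a finite tuple in a tracial von Neumann algebra. Denote by $\Gamma_R(x;d,\gamma,k)$ the set of tuples of $k\times k$ matrices of norm at most $R$ whose $*$-moments of degree at most $d$ are within $\gamma$ of those of $x$. The \emph{packing entropy} of $x$ is
\[
\PP_\epsilon(x):=\sup_R\ \inf_{d,\gamma}\ \limsup_{k\to\infty}\ k^{-2}\log P_\epsilon\big(\Gamma_R(x;d,\gamma,k)\big),
\]
with $\log0=-\infty$. It does not change when $x$ is replaced by its real and imaginary parts, and $\delta_0(x)$ and $\delta^*(x)$ refer to this self-adjoint tuple. We use the following facts.

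\begin{enumerate}
\item[(F1)] One has $\delta_0(x)=\limsup_{\epsilon\to0}\PP_\epsilon(x)/\log(1/\epsilon)$ \cite{J03}. This number depends only on the tracial $*$-algebra generated by $x$ \cite{V98}, and we write $\delta_0(\GG)$ when that algebra is $\Pol(\GG)$.
\item[(F2)] If $x$ generates a strongly $1$-bounded von Neumann algebra, then there is a constant $C$ with $\PP_\epsilon(x)\leq\log(1/\epsilon)+C$ for all small $\epsilon$ \cite{J07}.
\item[(F3)] Let $k_j\to\infty$, and let $Y_j$ be uniformly bounded tuples in $\MM_{k_j}(\CC)$ converging in $*$-distribution to a tuple $y$. If $W_j\in U(k_j)$ is Haar distributed, then the $*$-moments of $(W_j,Y_j)$ converge in probability to those of $(t,y)$, where $t$ is a Haar unitary free from $y$ \cite{V98}.
\item[(F4)] For $n\geq2$, the algebra $L^\infty(\AA_n)$ is Connes embeddable and strongly $1$-bounded. For $n\geq3$ this is proved in \cite{BEHY}, building on \cite{BV}. For $n=2$ it holds because $\AA_2=SO(3)$, so that the algebra is diffuse and abelian.
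\end{enumerate}

\subsection{Cocycles}\label{sec:cocycles}
We write $\varepsilon$ for the counit and abbreviate the right hand side of \eqref{eq:BCV} by
\[
b(\GG):=1-\beta_0^{(2)}(\hat\GG)+\beta_1^{(2)}(\hat\GG).
\]
Let $\Pol(\GG)\subset\Pol(\KK)$ be an inclusion of Hopf $*$-algebras of Kac type, and let $M(\KK)$ be the algebra of operators affiliated with $L^\infty(\KK)$. Denote by $Z^1(\Pol(\GG),M(\KK))$ the right $L^\infty(\KK)$-module of linear maps $c\colon\Pol(\GG)\to M(\KK)$ with $c(xy)=xc(y)+c(x)\varepsilon(y)$. Such a cocycle is determined by its values on the entries of a fundamental corepresentation \cite[Lemma 1.7]{KR}.

By \cite[Lemma 1.8]{KR} and its proof, the cohomology $H^q=H^q(\Pol(\GG),M(\KK))$ has dimension $\beta_q^{(2)}(\hat\GG)$ over $L^\infty(\KK)$. The dimension is additive and $M(\KK)$ has dimension one. The exact sequence $0\to H^0\to M(\KK)\to Z^1\to H^1\to0$ therefore gives
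\begin{equation}\label{eq:dimZ}
\dim_{L^\infty(\KK)}Z^1(\Pol(\GG),M(\KK))=b(\GG).
\end{equation}

\subsection{The Stiefel bundle}\label{sec:stiefel}
The relations \eqref{eq:row} suggest looking for microstates of $\eta$ and $p$ in
\[
\St_k:=\{Y\in\MM_{k,mk}(\CC)\mid YY^*=1\},\qquad
\Gr_k:=\{Q\in\MM_{mk}(\CC)\mid Q=Q^*=Q^2,\ \Tr Q=k\}.
\]
The map $\rho\colon\St_k\to\Gr_k$, $\rho(Y)=Y^*Y$, is onto, and its fibres are the orbits of $U(k)$ acting by left multiplication. Each fibre thus carries a unique invariant probability measure.

\begin{lem}\label{lem:bundle}
For $Y,Y'\in\St_k$ the following hold.
\begin{enumerate}
\item The map $U(k)\ni W\mapsto WY$ is an isometry for $\|\cdot\|_2$.
\item $\|\rho(Y)-\rho(Y')\|_2\leq2\|Y-Y'\|_2$.
\item There is $W\in U(k)$ with $\|WY-Y'\|_2\leq\|\rho(Y)-\rho(Y')\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from $YY^*=1$, and (2) from $Y^*Y-Y'^*Y'=(Y-Y')^*Y+Y'^*(Y-Y')$. For (3), write the contraction $C=Y'Y^*$ as $C=W|C|$ with $W$ unitary. Then
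\[
\|WY-Y'\|_2^2=2-2\tr|C|\leq2-2\tr|C|^2=\|\rho(Y)-\rho(Y')\|_2^2 .\qedhere
\]
\end{proof}

We identify a block matrix with the tuple of its blocks, and put
\[
\Omega(\eta;d,\gamma,k):=\St_k\cap\Gamma_1(\eta;d,\gamma,k),\qquad
\Omega(p;d,\gamma,k):=\Gr_k\cap\Gamma_1(p;d,\gamma,k).
\]
For $x\in\{\eta,p\}$, let $\PP'_\epsilon(x):=\inf_{d,\gamma}\limsup_kk^{-2}\log P_\epsilon(\Omega(x;d,\gamma,k))$. The next lemma shows that nothing is lost by using these smaller sets.

\begin{lem}\label{lem:exact}
Let $x\in\{\eta,p\}$. Given $R,d,\gamma$ and $\epsilon$, there are $d',\gamma'$ such that, for all $k$, every element of $\Gamma_R(x;d',\gamma',k)$ is within $\epsilon/4$ of $\Omega(x;d,\gamma,k)$. Consequently,
\[
\PP'_\epsilon(x)\leq\PP_\epsilon(x)\leq\PP'_{\epsilon/2}(x).
\]
\end{lem}

\begin{proof}
Take $d'\geq\max(d,4)$. Below, ``small'' means tending to $0$ with $\gamma'$, uniformly in $k$.

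If $X\in\Gamma_R(\eta;d',\gamma',k)$, then $\|XX^*-1\|_2$ is small. Write $X=(XX^*)^{1/2}Y$ with $Y\in\St_k$. Then $\|X-Y\|_2=\|(XX^*)^{1/2}-1\|_2\leq\|XX^*-1\|_2$.

If $X\in\Gamma_R(p;d',\gamma',k)$, then $\|X-X^*\|_2$, $\|X^2-X\|_2$ and $|k^{-1}\Tr X-1|$ are small by \eqref{eq:row}. The spectral projection $Q_0$ of $(X+X^*)/2$ for $[1/2,\infty)$ is therefore close to $X$, and $|k^{-1}\Tr Q_0-1|$ is small. Enlarging or shrinking $Q_0$ gives $Q\in\Gr_k$ with $\|Q-Q_0\|_2^2=|k^{-1}\Tr Q_0-1|$.

On norm bounded sets, moments of degree at most $d$ are Lipschitz for $\|\cdot\|_2$. So the new point lies in $\Omega(x;d,\gamma,k)$ once $\gamma'$ is small enough. Moving each point of an $\epsilon$-separated set by at most $\epsilon/4$ leaves it $\epsilon/2$-separated, which gives the second inequality. The first holds because $\Omega\subset\Gamma_1$.
\end{proof}

\section{New computations of free entropy dimension}\label{sec:new}

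The proof of Theorem \ref{thm-A} compares the microstates of $\eta$ with those of $p$ by means of the map $\rho$. Every microstate of $\eta$ lies over a microstate of $p$, and Lemma \ref{lem:bundle} turns this into an upper bound. For the lower bound we need the converse: over \emph{every} sufficiently good microstate of $p$, a fixed proportion of the fibre must consist of microstates of $\eta$. This is where the free product decomposition enters, since it expresses $\eta$ as a free Haar unitary times a function of $p$. We establish the decomposition in Section \ref{sec:decomposition} and compare the two microstate spaces in Section \ref{sec:comparison}. In Section \ref{sec:An} we compute the contribution of the base when $\PG=\AA_n$, and Section \ref{sec:Un} puts the pieces together.

\subsection{The von Neumann algebra of a free complexification}\label{sec:decomposition}
The following proposition contains Theorem \ref{thm-B}(1).

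\begin{prop}\label{prop:decomposition}
There are a row $a\in\MM_{1,m}(L^\infty(\PG))$ and a Haar unitary $t\in L^\infty(\tG)$, free from $L^\infty(\PG)$, such that
\[
aa^*=1,\qquad a^*a=p\qquad\text{and}\qquad\eta=ta .
\]
In particular, $L^\infty(\tG)=L^\infty(\PG)\ast W^*(t)$.
\end{prop}

\begin{proof}
Let $T$ be the centre-valued trace of $N=L^\infty(\PG)$. The centre-valued trace of $\MM_m(N)$ is $x\mapsto m^{-1}\sum_\alpha T(x_{\alpha\alpha})$. By \eqref{eq:row} it takes the value $1/m$ on $p$, as it does on the matrix unit $e_{11}$. Hence there is a partial isometry in $\MM_m(N)$ with source $p$ and range $e_{11}$. Only its first row is non-zero, and we call this row $a$.

Put $t=\eta a^*\in L^\infty(\tG)$. Then $tt^*=\eta p\eta^*=1$, $t^*t=apa^*=1$ and $ta=\eta p=\eta$. So $t$ is unitary, and it generates $L^\infty(\tG)$ together with $N$.

The entries of $z^*\eta$ and of $a$ lie in $L^\infty(\GG)$. Thus $t=zw$ for a unitary $w\in L^\infty(\GG)$. Consider an alternating product of non-zero powers of $t$ and centred elements of $L^\infty(\GG)$, containing at least one power of $t$. It is a word in $z^{\pm1}$ with coefficients in $L^\infty(\GG)$. A coefficient standing between $z$ and $z^{-1}$, in either order, has the form $wyw^*$ or $y$ with $y$ centred, and is therefore centred. Split each remaining coefficient into a scalar and a centred part. No power of $z$ cancels in this process, so the word becomes a sum of reduced words and has trace zero. Hence $t$ is a Haar unitary free from $L^\infty(\GG)\supset N$.
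\end{proof}

\begin{rem}
For $\GG=O_n^+$ the construction is explicit. Let $s$ be the sign of the semicircular element $\sum_iv_{ii}$. Then $sv_{ij}\in L^\infty(\AA_n)$, and one may take $a=n^{-1/2}(sv_{ij})$. The unitary $t=zs$ is the polar part of the character $\sum_iu_{ii}$ of $U_n^+$.
\end{rem}

\subsection{Microstates of a free complexification}\label{sec:comparison}
We first prove the extension property announced above. It plays the role that the extension of cocycles plays in \cite{KR}.

\begin{lem}\label{lem:extension}
Given $d$ and $\gamma$, there are $d',\gamma'$ and $k_0$ with the following property. For all $k\geq k_0$ and all $Q\in\Omega(p;d',\gamma',k)$, the set $\rho^{-1}(Q)\cap\Omega(\eta;d,\gamma,k)$ has measure at least $1/2$ in the fibre $\rho^{-1}(Q)$.
\end{lem}

\begin{proof}
Suppose not. Then there are $k_j\geq j$ and $Q_j\in\Omega(p;j,1/j,k_j)$ for which the measure in question is less than $1/2$. Fix a free ultrafilter $\omega$ and let $\mathcal M=\prod_\omega\MM_{k_j}(\CC)$ be the tracial ultraproduct. The blocks of $Q_j$ converge in $*$-distribution to the entries of $p$, which generate $L^\infty(\PG)$. We thus obtain a trace preserving embedding $\theta\colon L^\infty(\PG)\to\mathcal M$ with $\theta(p)=(Q_j)_j$, where $\theta$ is applied entrywise.

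Choose any $Z_j\in\rho^{-1}(Q_j)$ and put $Z=(Z_j)_j\in\MM_{1,m}(\mathcal M)$, so that $ZZ^*=1$ and $Z^*Z=\theta(p)$. With $a$ as in Proposition \ref{prop:decomposition}, the element $V=\theta(a)Z^*$ is a unitary in $\mathcal M$ and $VZ=\theta(a)$. Lift $V$ to unitaries $V_j\in U(k_j)$ and set $Y_j=V_jZ_j\in\rho^{-1}(Q_j)$. The $*$-moments of $Y_j$ converge along $\omega$ to those of $a$. After passing to a subsequence, they converge in the ordinary sense.

If $W_j\in U(k_j)$ is Haar distributed, then $W_jY_j$ is distributed according to the invariant measure on $\rho^{-1}(Q_j)$. By (F3) and Proposition \ref{prop:decomposition}, its $*$-moments converge in probability to those of $ta=\eta$. So the measure of $\rho^{-1}(Q_j)\cap\Omega(\eta;d,\gamma,k_j)$ tends to $1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:comparison}
For every $\epsilon>0$,
\[
\PP'_{2\epsilon}(p)+\log\frac1{2\epsilon}\ \leq\ \PP'_\epsilon(\eta)\ \leq\ \PP'_{\epsilon/4}(p)+\log\Big(1+\frac{8\pi}\epsilon\Big).
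\]
\end{prop}

\begin{proof}
For the first inequality, fix $d,\gamma$, take $d',\gamma',k_0$ from Lemma \ref{lem:extension}, and let $k\geq\max(k_0,2)$. Choose a $2\epsilon$-separated set $\mathcal Q\subset\Omega(p;d',\gamma',k)$ of largest size. For each $Q\in\mathcal Q$, choose a maximal $\epsilon$-separated subset $\mathcal Y_Q$ of $\rho^{-1}(Q)\cap\Omega(\eta;d,\gamma,k)$.

The open $\epsilon$-balls around the points of $\mathcal Y_Q$ cover a part of the fibre of measure at least $1/2$. By Lemma \ref{lem:bundle}(1) and Lemma \ref{lem:unitary}(2), each of these balls has measure at most $(2\epsilon)^{k(k-1)}$. Hence $|\mathcal Y_Q|\geq\frac12(2\epsilon)^{-k(k-1)}$. By Lemma \ref{lem:bundle}(2), points lying over distinct elements of $\mathcal Q$ are at distance at least $\epsilon$. Therefore
\[
P_\epsilon\big(\Omega(\eta;d,\gamma,k)\big)\geq\tfrac12(2\epsilon)^{-k(k-1)}\,P_{2\epsilon}\big(\Omega(p;d',\gamma',k)\big).
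\]
Taking logarithms, dividing by $k^2$, and passing to the upper limit in $k$ and then to the infimum over $d,\gamma$ proves the first inequality.

For the second, note that a $*$-moment of degree at most $d$ in the blocks of $\rho(Y)$ is a $*$-moment of degree at most $2d$ in the blocks of $Y$. So $\rho$ maps $\Omega(\eta;2d,\gamma,k)$ into $\Omega(p;d,\gamma,k)$. Choose maximal $\epsilon/4$-separated sets $\{Q_i\}\subset\Omega(p;d,\gamma,k)$ and $\{W_j\}\subset U(k)$, and points $Y_i\in\rho^{-1}(Q_i)$.

Let $Y\in\Omega(\eta;2d,\gamma,k)$. Then $\|\rho(Y)-Q_i\|_2<\epsilon/4$ for some $i$, and Lemma \ref{lem:bundle}(3) provides $W\in U(k)$ with $\|Y-WY_i\|_2<\epsilon/4$. By Lemma \ref{lem:bundle}(1) it follows that $\|Y-W_jY_i\|_2<\epsilon/2$ for some $j$. An open ball of radius $\epsilon/2$ contains at most one point of an $\epsilon$-separated set. Using Lemma \ref{lem:unitary}(1), we conclude that
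\[
P_\epsilon\big(\Omega(\eta;2d,\gamma,k)\big)\leq(1+8\pi/\epsilon)^{k^2}\,P_{\epsilon/4}\big(\Omega(p;d,\gamma,k)\big),
\]
and the second inequality follows.
\end{proof}

The cohomological counterpart of the upper bound rests on a computation which was made in \cite{KR} for $U_n^+$ and which carries over unchanged.

\begin{lem}\label{lem:cocycle}
One has $b(\tG)\leq b(\PG)+1$.
\end{lem}

\begin{proof}
Consider the restriction map
\[
Z^1(\Pol(\tG),M(\tG))\longrightarrow Z^1(\Pol(\PG),M(\tG)),
\]
and let $c$ lie in its kernel. Since $\sum_lu_{1l}u_{1l}^*=1$ and $u_{1l}^*u_{ij}\in\Pol(\PG)$, we have
\[
c(u_{ij})=\sum_lc\big(u_{1l}\cdot u_{1l}^*u_{ij}\big)=\sum_lc(u_{1l})\,\varepsilon(u_{1l}^*u_{ij})=\delta_{ij}\,c(u_{11}).
\]
Thus $c\mapsto c(u_{11})$ embeds the kernel into $M(\tG)$, and the kernel has dimension at most one. The claim now follows from \eqref{eq:dimZ} and the additivity of the dimension.
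\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Part (1) was proved in Proposition \ref{prop:decomposition}. For (2), divide the inequalities of Proposition \ref{prop:comparison} by $\log(1/\epsilon)$ and let $\epsilon\to0$. Rescaling $\epsilon$ by a constant does not affect the upper limit. So Lemma \ref{lem:exact} and (F1) give $\delta_0(\tG)=\delta_0(\PG)+1$, with the convention $-\infty+1=-\infty$.

If $\delta_0(\PG)=b(\PG)$, then Lemma \ref{lem:cocycle}, part (2) and \eqref{eq:BCV} give
\[
b(\tG)\leq b(\PG)+1=\delta_0(\tG)\leq\delta^*(u)\leq b(\tG),
\]
which proves (3).
\end{proof}

\subsection{The packing entropy of $\AA_n$}\label{sec:An}
From now on $\GG=O_n^+$ with $n\geq2$. That $\delta_0(\AA_n)=1$ is known \cite{BEHY}, but we need a two-sided estimate with bounded error. The lower bound is a standard argument with unitary orbits.

\begin{prop}\label{prop:An}
As $\epsilon\to0$, one has $\PP'_\epsilon(p)=\log(1/\epsilon)+O(1)$.
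\end{prop}

\begin{proof}
The upper bound follows from (F2), (F4) and Lemma \ref{lem:exact}.

For the lower bound, consider $x=(\sum_iv_{ii})^2=n\sum_{i,j}p_{(i,i),(j,j)}$. It is the square of a semicircular element, so its law has finite logarithmic energy and its free entropy is finite \cite{V2}. Write $\Gamma^{\mathrm{sa}}_R$ for the set of self-adjoint microstates, and $\vol$ for the Lebesgue measure associated with the inner product $\Tr(XY)$. Finiteness of the free entropy means that there are $R\geq n^2$ and $\kappa\in\mathbb R$ such that
\begin{equation}\label{eq:entropy}
\limsup_{k\to\infty}\Big(k^{-2}\log\vol\Gamma^{\mathrm{sa}}_R(x;d_0,\gamma_0,k)+\tfrac12\log k\Big)\geq\kappa\qquad\text{for all }d_0,\gamma_0 .
\end{equation}

Define $f(Q)=n\sum_{i,j}Q_{(i,i),(j,j)}$ for $Q\in\Gr_k$. This matrix is self-adjoint with norm at most $n^2$. The map $f$ is $n^2$-Lipschitz for $\|\cdot\|_2$, and it commutes with blockwise conjugation by $U(k)$.

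Fix $\epsilon>0$. Choose $d_0,\gamma_0$ so that, for every $k$, any two elements of $\Gamma^{\mathrm{sa}}_R(x;d_0,\gamma_0,k)$ can be conjugated to within $\epsilon$ of each other. This is possible because their spectral distributions are close to the law of $x$, so that their increasingly ordered lists of eigenvalues are close in the normalized $\ell^2$-norm. For all large $d$ and small $\gamma$, the map $f$ sends $\Omega:=\Omega(p;d,\gamma,k)$ into $\Gamma^{\mathrm{sa}}_R(x;d_0,\gamma_0,k)$.

By (F4), the tuple $p$ has arbitrarily good microstates. Taking direct sums and padding with zeros produces them in every large dimension, so Lemma \ref{lem:exact} shows that $\Omega\neq\emptyset$ for all large $k$. Since $\Omega$ is invariant under conjugation, every element of $\Gamma^{\mathrm{sa}}_R(x;d_0,\gamma_0,k)$ is then within $\epsilon$ of $f(\Omega)$. Hence this set is covered by $P_\epsilon(\Omega)$ balls of $\|\cdot\|_2$-radius $r=(n^2+1)\epsilon$.

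Such a ball is a Euclidean ball of radius $r\sqrt k$ in dimension $k^2$, so its volume is at most $(2\pi er^2/k)^{k^2/2}$. Inserting this into \eqref{eq:entropy} gives
\[
\limsup_{k\to\infty}k^{-2}\log P_\epsilon(\Omega)\geq\log(1/\epsilon)+\kappa-\log(n^2+1)-\tfrac12\log(2\pi e).
\]
The right hand side does not depend on $d$ and $\gamma$, so it is a lower bound for $\PP'_\epsilon(p)$.
\end{proof}

\subsection{The free entropy dimension of $U_n^+$}\label{sec:Un}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Propositions \ref{prop:comparison} and \ref{prop:An} give $\PP'_\epsilon(\eta)=2\log(1/\epsilon)+O(1)$. By Lemma \ref{lem:exact} the same holds for $\PP_\epsilon(\eta)$, and hence for $\PP_\epsilon(u)=\PP_{\epsilon/\sqrt n}(\eta)$. By (F1) we obtain $\delta_0(u)=2$.

All $\ell^2$-Betti numbers of $\hat\AA_n$ vanish \cite[Theorem B]{KR}, so $b(\AA_n)=1$. Now \eqref{eq:BCV} and Lemma \ref{lem:cocycle} yield
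\[
2=\delta_0(u)\leq\delta^*(u)\leq b(U_n^+)\leq b(\AA_n)+1=2 .\qedhere
\]
\end{proof}

For the corollary we return to a general $\GG$ and quote two recent results. First, the factors $L\FF_r$ with $2\leq r\leq\infty$ are all isomorphic \cite{OAI}. Second, let $t$ and $y$ be Haar unitaries and let $s$ be a semicircular element, the three being free. Then there is a trace preserving isomorphism $W^*(t,y)\to W^*(t,y,s)$ which fixes $y$. This is the von Neumann algebraic form of the free absorption theorem of \cite{Sh26}.

\begin{proof}[Proof of Corollary \ref{cor-C}]
Since $N=L^\infty(\PG)$ is diffuse, it contains a Haar unitary $y$. By Proposition \ref{prop:decomposition} and the results just quoted,
\[
L^\infty(\tG)=N\ast_{W^*(y)}W^*(t,y)\cong N\ast_{W^*(y)}W^*(t,y,s)\cong N\ast L\FF_2\cong N\ast L\FF_\infty ,
\]
and the last algebra freely absorbs $L\FF_\infty$.

If $L^\infty(\tG)$ is a free group factor, then $N\ast Q\cong L\FF_2$ with $Q=L\ZZ$. Conversely, suppose that $N\ast Q\cong L\FF_2$ for some $Q$. Then
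\[
L\FF_\infty\cong(N\ast Q)^{\ast\infty}\cong N\ast(N\ast Q)^{\ast\infty}\cong N\ast L\FF_\infty\cong L^\infty(\tG).\qedhere
\]
\end{proof}

\begin{rem}
If $L^\infty(\PG)$ is diffuse and injective, then Theorem \ref{thm-B}(1) and \cite{Dy} already give $L^\infty(\tG)\cong L\FF_2$. This applies to every closed subgroup of $U_n$ with infinite image in $PU_n$, and for $\GG=O_2^+$ it recovers Banica's theorem. Traciality of the Haar state is used both in the definition of $\delta_0$ and in Proposition \ref{prop:decomposition}, and we make no claim about free unitary quantum groups which are not of Kac type.
\end{rem}

\appendix
\section{}

The estimates below are weak forms of results of Szarek \cite{Sz}. Their proofs are short, so we include them.

\begin{lem}\label{lem:unitary}
Let $k\geq2$ and $\epsilon>0$.
\begin{enumerate}
\item One has $P_\epsilon(U(k))\leq(1+2\pi/\epsilon)^{k^2}$.
\item An open $\|\cdot\|_2$-ball of radius $\epsilon$ in $U(k)$ has Haar measure at most $(2\epsilon)^{k(k-1)}$.
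\end{enumerate}
\end{lem}

\begin{proof}
Every unitary has the form $e^{iH}$ with $H=H^*$ and $\|H\|_2\leq\pi$, and $\|e^{iH}-e^{iH'}\|_2\leq\|H-H'\|_2$. An $\epsilon$-separated subset of $U(k)$ therefore lifts to an $\epsilon$-separated subset of a ball of radius $\pi$ in a Euclidean space of dimension $k^2$. The open balls of radius $\epsilon/2$ around its points are disjoint and lie in a ball of radius $\pi+\epsilon/2$. Comparing volumes proves (1).

For (2) we may centre the ball at $1$. By Weyl's integration formula, the eigenvalues $\lambda_1,\dots,\lambda_k$ of a Haar distributed unitary have density $\frac1{k!}\prod_{j<l}|\lambda_j-\lambda_l|^2$ with respect to the Haar probability measure of the $k$-torus. On the ball we have
\[
\sum_{j<l}|\lambda_j-\lambda_l|^2\leq k\sum_j|\lambda_j-1|^2\leq k^2\epsilon^2 .
\]
The $k(k-1)/2$ numbers $|\lambda_j-\lambda_l|^2$ thus have arithmetic mean at most $4\epsilon^2$. Their product is then at most $(2\epsilon)^{k(k-1)}$, which proves (2).
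\end{proof}

\end{document}
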